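\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{question}[theorem]{Question}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sph}{\vec{\mathbb{S}}}
\newcommand{\Fone}{\mathbb{F}_1}
\newcommand{\Fin}{\mathrm{Fin}}
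\newcommand{\Burn}{\mathrm{Burn}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\iso}{\mathrm{iso}}
\DeclareMathOperator*{\colim}{colim}

\title{Semiring groupoids and the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A commutative semiring $\infty$-groupoid has a direct sum and a tensor product, but no addition of morphisms. We prove that it is nevertheless governed by linear algebra. Unless it has an $\Fone$-point, its stable automorphism group acts in an additive category with kernel nilpotent of class at most two.

If the symmetry of the direct sum is diagonalized by a Hadamard gate, this group is a central extension of a group lying between a stable unitary group and its commutator subgroup. Moreover, the entire $\infty$-groupoid is then stably a pullback of its K-theory and a unitary $\infty$-groupoid. For such groupoids, this answers the stable form of a descent question of Berman. For semiring categories in general, we show that the answer is negative.

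As an application, we compute the tensor products of linear, orthogonal and unitary groupoids with the Burnside $\infty$-category, away from the prime 2.
\end{abstract}

\section*{Introduction}
\noindent The symmetric groups $\Sigma_n$ come with block sums and tensor products, which make them into a \emph{commutative semiring groupoid} (also called a rig groupoid, or a symmetric bimonoidal groupoid). So do the groups $\GL_n$, $O_n$ and $U_n$ over a commutative ring. This is one reason to think of $\Sigma_n$ as a classical group over the field with one element. Our subject is the converse: how close is an arbitrary commutative semiring groupoid to one of these?

We work in Berman's commutative algebra of categories \cite{Ber}. A commutative semiring $\infty$-groupoid $\cG$ has an \emph{additive envelope} $\cA=\cG\otimes\Burn$ and a \emph{K-theory} $\cG\otimes\Sph$. Let $\cG_\infty$ be its stabilization under direct sum, and $\Gamma$ the fundamental group of $\cG_\infty$. The case to keep in mind is that $\cG$ is \emph{cyclic}, meaning that every object is of the form $n=1^{\oplus n}$. Then $\Gamma=\colim_n\pi_0\Aut(n)$, and $\cA$ consists of the finitely generated free modules over a connective $\mathbb{E}_\infty$-ring $A$. The groups $\GL(h\cA)$ and $U(h\cA)$ below are then $\GL_\infty(\pi_0A)$ and $U_\infty(\pi_0A)$, for a canonical involution on $A$.

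An \emph{$\Fone$-point} of $\cG$ is a semiring functor from the full subgroupoid on the objects $n$ to finite sets.

\begin{theorem*}[Theorem \ref{Linear}]
Either $\cG$ has an $\Fone$-point, or the kernel of $\Gamma\to\GL(h\cA)$ is nilpotent of class at most two.
\end{theorem*}

\noindent It follows that a cyclic $\cG$ has a semiring functor to vector spaces over some field if and only if $\Gamma$ is nonabelian (Corollary \ref{Fiber}).

To go further, we ask that the symmetry of the direct sum be diagonalized by a \emph{Hadamard gate} (Definition \ref{Had}). This amounts to two equations in $\pi_0\Aut(4)$. It holds for the linear, orthogonal and unitary groups over every commutative ring containing $\frac12$.

\begin{theorem*}[Corollary \ref{Classical}]
If $\cG$ has a Hadamard gate, then the kernel of $\Gamma\to U(h\cA)$ is the center of $\Gamma$, and the image contains the commutator subgroup.
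\end{theorem*}

\noindent This resembles the map from the Steinberg group to $\GL_\infty$, whose kernel and cokernel are $K_2$ and $K_1$. Our main result explains the resemblance and extends it to all homotopy groups. Let $\cU$ be the $\infty$-groupoid of unitary equivalences in $\cA$.

\begin{theorem*}[Theorem \ref{Descent}]
If $\cG$ has a Hadamard gate, the following square is a pullback:
$$\xymatrix{\cG_\infty\ar[r]\ar[d]&\cU_\infty\ar[d]\\ \cG\otimes\Sph\ar[r]&\cU\otimes\Sph.}$$
\end{theorem*}

\noindent Thus a cyclic $\cG$ with a Hadamard gate is stably determined by two commutative ring spectra and one map: a ring $A$ with involution, and a ring $\cG\otimes\Sph$ mapping to the hermitian K-theory of the standard forms over $A$. The proof also computes tensor products. For example, if $B$ is a connective $\mathbb{E}_\infty$-ring containing $\frac12$, then (Corollary \ref{Tensor})
$$\Free_B^\iso\otimes\Burn\simeq\Free_{B\times B}.$$

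\subsubsection*{Context}
\noindent Berman singles out two open problems in categorified algebra: computing tensor products, and finding a theory of descent. In particular, he asks whether a symmetric monoidal $\infty$-category can be rebuilt from its tensor products with $\Fin$, $\Fin^\op$ and $\Sph$ \cite[\S3.3.2]{Ber}. Since $\cA$ is a further base change of the first two, Theorem \ref{Descent} is a positive answer for semiring groupoids with a Hadamard gate. Some restrictions are necessary. One has to stabilize (Warning \ref{Unstable}), and there are nonzero semiring categories for which all three tensor products vanish (Example \ref{Invisible}).

The closest earlier work comes from categorical quantum theory. Our category of dilations is an $\infty$-categorical form of the biaffine completion of Andr\'es-Mart\'inez, Heunen and Kaarsgaard \cite{AHK}, which builds on Hermida and Tennent \cite{HT}. Heunen, Kornell and van der Schaaf \cite{HKS} obtain biproducts by inverting scalars, in the course of characterizing Hilbert space contractions by a list of axioms. We use the same idea without those axioms, and the work is to show that enough can be inverted. Particular semiring groupoids given by generators and relations are compared with matrix groups in \cite{CHKS}, and particular unitary groups over number rings are shown to be generated by standard gates in \cite{GS,AGR}. Our surjectivity argument borrows two devices from quantum algorithms: linear combinations of unitaries \cite{CW} and oblivious amplitude amplification \cite{BCCKS}.

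For discrete rings, Corollary \ref{Tensor} is akin to the comparisons between stable homology of classical groups and functor homology, due to Scorichenko \cite{Sco}, Djament and Vespa \cite{DV}, and Djament \cite{Dj}. We do not use those results.

\subsubsection*{Organization}
\noindent In \S\ref{S1}, we adjoin a zero object to $\cG$, which gives automorphisms matrix entries. In \S\ref{S2}, we prove a local-to-global principle for these entries and deduce the first theorem. In \S\ref{S3}, we introduce Hadamard gates and prove the second. In \S\ref{S4}, we apply the results of \S\ref{S3} to families parametrized by spheres, and obtain descent. We end with some open problems.

\subsubsection*{Conventions}
\noindent We cite Lurie's books as HTT \cite{HTT} and HA \cite{HA}. Throughout, $\cG$ is a small commutative semiring $\infty$-groupoid with operations $\oplus,\otimes$ and units $0,1$. We suppress coherence isomorphisms, including reorderings of summands. Between categories, $\otimes$ is the tensor product of symmetric monoidal $\infty$-categories, taken with respect to $\oplus$.

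We use the following from \cite[\S\S2.2.1, 2.3.2, 3.2.1, 3.2.3]{Ber}. Tensoring with $\Fin^\inj$, $\Fin^{\inj,\op}$, $\Fin$, $\Fin^\op$ or $\Burn$ is left adjoint to the inclusion of those symmetric monoidal $\infty$-categories which, respectively, have initial unit, have terminal unit, are cocartesian, are cartesian, or are additive. These operations preserve commutative semirings and add no new objects. Also, $\cC\otimes\Sph$ is the group completion of the classifying space of $\cC$. Finally, being cartesian, cocartesian or additive can be checked in the homotopy category (HA 2.4.3.19).

\section{Dilations}\label{S1}
\noindent Let $\cQ$ be a commutative semiring 1-category. Its \emph{scalars} are the endomorphisms of $1$. They form a commutative monoid, which acts on morphisms by $sf=s\otimes f$, compatibly with composition and $\oplus$. We can therefore invert any set of scalars by forming fractions in each set of morphisms.

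Call $\cQ$ \emph{pointed} if $0$ is a zero object. In this case every sum has inclusions $\iota$ and projections $\pi$, so a morphism $f:m\to n$ has scalar \emph{entries} $f_{ab}=\pi_af\iota_b$. In general, the entries do not determine $f$, and there is no formula for the entries of a composite.

\subsection{Adjoining a zero object}
\begin{lemma}\label{Terminal}
For a small symmetric monoidal $\infty$-category $\cC$,
$$\Map_{\cC\otimes\Fin^{\inj,\op}}(X,Y)\simeq\colim_{R\in\cC}\Map_\cC(X,Y\oplus R).$$
Dually, $\Map_{\cC\otimes\Fin^\inj}(X,Y)\simeq\colim_{E\in\cC^\op}\Map_\cC(X\oplus E,Y)$.
\end{lemma}

\begin{proof}
Give the presheaves $\cP(\cC)$ the Day convolution $\circledast$. The terminal presheaf $\ast\simeq\colim_{R\in\cC}R$ is a commutative algebra. Let $\cC'\subseteq\mathrm{Mod}_\ast(\cP(\cC))$ be the full symmetric monoidal subcategory on the free modules $X\circledast\ast$, for $X\in\cC$. Its unit is terminal, and its mapping spaces $(Y\circledast\ast)(X)$ are the stated colimits. Its objects corepresent a jointly conservative family of colimit-preserving functors, so $\cP(\cC')\simeq\mathrm{Mod}_\ast(\cP(\cC))$ (HTT 5.1.6.11).

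Suppose $\cE$ has terminal unit. Then so does $\cP(\cE)$. A symmetric monoidal left adjoint $\mathrm{Mod}_\ast(\cP(\cC))\to\cP(\cE)$ consists of a symmetric monoidal left adjoint $F:\cP(\cC)\to\cP(\cE)$ and an algebra map from $F(\ast)$ to the unit (HA 4.8.5.21). The latter is a contractible choice. Restricting to functors which preserve representables, we see that $\cC'$ has the universal property of $\cC\otimes\Fin^{\inj,\op}$.
\end{proof}

\begin{definition}
The $\infty$-categories of \emph{frames} and of \emph{dilations}, and the \emph{additive envelope}, are the commutative semiring $\infty$-categories
$$\cF=\cG\otimes\Fin^\inj,\qquad\cD=\cF\otimes\Fin^{\inj,\op},\qquad\cA=\cD\otimes\Burn\simeq\cG\otimes\Burn.$$
\end{definition}

\noindent By Lemma \ref{Terminal}, a frame $X\to Y$ is an object $E$ (the \emph{complement}) with an equivalence $X\oplus E\simeq Y$. So $h\cF$ is Quillen's bracket construction, as used in \cite{RWW}. Also,
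\begin{equation}\label{MapD}
\Map_\cD(X,Y)\simeq\colim_{R\in\cF}\Map_\cF(X,Y\oplus R).
\end{equation}
In particular, every morphism of $h\cD$ is the \emph{corner} $\pi_Yf\iota_X$ of an isomorphism $f:X\oplus E\to Y\oplus R$ in $h\cG$. Two such isomorphisms have the same corner if and only if, after adding an identity map to each, they differ by an isomorphism between the $E$'s and an isomorphism between the $R$'s. Replacing $f$ by $f^{-1}$ defines a contravariant involution $\dagger$ of $h\cD$, which extends to $h\cA$. We call $x$ an \emph{isometry} if $x^\dagger x=1$, and \emph{unitary} if also $xx^\dagger=1$. Frames are isometries.

For example, if $\cG$ consists of the real orthogonal groups, made discrete, then $h\cD$ is the category of linear contractions (compare \cite{AHK}). Two properties of contractions survive in general.

\begin{lemma}\label{Kernel}
The following hold in $h\cD$.
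\begin{enumerate}
\item If $p:X\to Y\oplus Z$ satisfies $\pi_Zp=0$, then $p$ factors through $\iota_Y$. If $p$ is a frame, then after adding some $W$ to the target it comes from a frame $X\to Y\oplus W$.
\item If an isomorphism $f:X\oplus E\to X\oplus R$ of $h\cG$ has corner $1_X$, then $f\oplus1_W=1_X\oplus h$ in $h\cG$ for some $W$ and $h$. Hence any $p:X\oplus Y\to X\oplus Z$ with $\pi_Xp\iota_X=1$ has the form $1_X\oplus q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $p$ be the corner of $f:X\oplus E\to Y\oplus Z\oplus R$. The zero map $X\to Z$ is the corner of the symmetry $X\oplus Z\to Z\oplus X$. So after adding an identity to $f$ and changing $E$ by an isomorphism, we have $E=E'\oplus Z$ and $f=f'\oplus1_Z$, for an isomorphism $f':X\oplus E'\to Y\oplus R$. This proves both claims. For (2), compare $f$ in the same way with $1_X$. The last claim follows by applying this to an isomorphism with corner $p$.
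\end{proof}

\subsection{Stiefel spaces}
\noindent Fix a family of objects $(X_\omega)$, and write $X_I=\bigoplus_{\omega\in I}X_\omega$ for finite $I$. We choose the family so that every object is equivalent to some $X_I$, with $I$ disjoint from any given finite set. In the cyclic case, we take countably many copies of $1$. Set
$$\cG_\infty=\colim_I\cG,\qquad\Aut(Y\oplus\infty)=\colim_I\Aut(Y\oplus X_I),\qquad\Gamma=\pi_0\Aut(0\oplus\infty),$$
where the transition maps add $X_{J\setminus I}$. The groups $\GL(h\cA)$ and $U(h\cA)$ are the analogous colimits of automorphisms and unitary automorphisms in $h\cA$. The \emph{Stiefel space} is
$$V(X,Y)=\colim_I\Map_\cF(X,Y\oplus X_I).$$
It is the fiber over $Y$ of the map $X\oplus-:\cG_\infty\to\cG_\infty$.

\begin{lemma}\label{Stiefel}
\begin{enumerate}
\item If $x\in V(X,Y)$ has complement $E$, then for all $i\geq0$,
$$\pi_i(V(X,Y),x)\cong\pi_i\Aut(Y\oplus\infty)/\pi_i\Aut(E\oplus\infty).$$
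\item An automorphism $g$ of $X_I$ is central in $\Gamma$ if and only if $g=1$ in $h\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\delta\mapsto1_X\oplus\delta$ is injective on $\pi_i\Aut(E\oplus\infty)$, because $1_X\oplus\delta$ is conjugate to $\delta\oplus1_X$. Also, $\pi_0\Aut(Y\oplus\infty)$ acts transitively on $\pi_0V(X,Y)$, because a symmetry exchanges any frame with the inclusion of a new copy of $X$. Now (1) follows from the long exact sequence of the fiber.

If $g=1$ in $h\cD$, then $g\oplus1_W=1\oplus h$ by Lemma \ref{Kernel}. We can place $W$ away from any given finite set of indices, so $g$ is central. Conversely, a central $g$ commutes with the symmetry exchanging $X_I$ with a new copy. Then $g\oplus1\oplus1_W=1\oplus g\oplus1_W$ for some $W$, and we take corners.
\end{proof}

\subsection{Recognizing additive categories}
\noindent The next lemma collects two Eckmann-Hilton arguments of a familiar kind; compare \cite{Fox,HKS} for the first and \cite{BJ} for the second.

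\begin{lemma}\label{Additive}
Let $\cQ$ be a pointed commutative semiring 1-category.
\begin{enumerate}
\item If some $v:1\to n$ has two invertible entries, then $\oplus$ is a product. Dually, if some $w:n\to1$ has two invertible entries, then $\oplus$ is a coproduct.
\item If $\oplus$ is a product, and some $d:2\to1$ satisfies $d(1,0)=1$ and $d(1,1)=0$, then $\cQ$ is additive.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may project and rescale so that $n=2$ and both entries are $1$. The maps $\Delta_X=v\otimes1_X:X\to X\oplus X$ are natural, compatible with $\oplus$, and satisfy $\pi_1\Delta_X=\pi_2\Delta_X=1$. So $(f\oplus g)\Delta_X$ has components $f$ and $g$. Any $h:X\to Y\oplus Z$ is determined by its components, since
$$(\pi_Yh\oplus\pi_Zh)\Delta_X=(\pi_Y\oplus\pi_Z)\Delta_{Y\oplus Z}h=h.$$
For (2), the two factorizations of $d\otimes d$ give $d(d(a,b),d(a',b'))=d(d(a,a'),d(b,b'))$. Let $c=d(0,1)$. Substituting $(a,b,a',b')=(1,0,1,1)$ gives $1=d(0,c)=c^2$. Thus $d$ has two invertible entries, and $\cQ$ is semiadditive by (1). Finally, $1+c=d(1,1)=0$.
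\end{proof}

\section{Linearity}\label{S2}
\noindent We will show that $h\cD$ has enough additive localizations to detect every nonzero morphism, unless $\cG$ has an $\Fone$-point. The idea is that two entries in the same column of an isomorphism produce an addition wherever both are invertible. Where no such pair exists, every isomorphism has an underlying permutation.

\subsection{A local-to-global principle}
\begin{definition}
Let $\cG_0$ be the groupoid whose objects are the natural numbers and whose morphisms are the isomorphisms $m\to n$ of $h\cG$. An \emph{$\Fone$-point} of $\cG$ is a symmetric monoidal functor $\cG_0\to\Fin^\iso$ which sends $1$ to a singleton.
\end{definition}

\noindent Such a functor also preserves $\otimes$, since $g\otimes h=(g\otimes1)(1\otimes h)$ is built from sums and permutations.

Let $\cD_0$ be the homotopy category of dilations of $\cG_0$. Call a scalar $s$ of $\cD_0$ \emph{linearizing} if $\cD_0[s^{-1}]$ is additive. A \emph{test functor} is a functor $M$ from $\cD_0$ to pointed sets, such that $M(0)$ is a point and every sequence
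$$M(m)\xrightarrow{\iota}M(m\oplus n)\xrightarrow{\pi}M(n)$$
is exact. We write $0$ for the base point and $fx$ for $M(f)(x)$. By induction, an element of $M(n)$ is zero if all its components are. Inverting scalars in a test functor gives another test functor.

\begin{proposition}\label{LocalGlobal}
Suppose $\cG$ has no $\Fone$-point, and $M$ is a test functor. If $x\in M(1)$ is killed by a power of every linearizing scalar, then $x=0$.
\end{proposition}

\begin{proof}
We will twice use the following remark. If an element is nonzero and is killed by a power of each of finitely many scalars, then it has a nonzero multiple which is killed by all of them. Indeed, multiply by a monomial of maximal degree among those which do not kill it.

\emph{Step 1.} Let $z:1\to n$ be a column of an isomorphism $g$ of $\cG_0$, say the first, and let $s=z_iz_j$ for some $i\neq j$. We claim that a power of $s$ kills $x$.

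Invert $s$, so that $\oplus$ is a product by Lemma \ref{Additive}. Let $p=g(0\oplus1)g^{-1}$, where $0$ is the zero map of the first summand. Then $pz=0$. Let $e:2\to n$ send $(a,b)$ to the vector with $a$ in position $i$ and $z_lz_i^{-1}b$ in every other position $l$. Thus $e(1,0)=\iota_i$ and $e(1,1)=z_i^{-1}z$. If we also invert an entry $p_{ki}$, then $d=p_{ki}^{-1}\pi_kpe$ satisfies $d(1,0)=1$ and $d(1,1)=0$. So each $sp_{ki}$ is linearizing.

Suppose $x\neq0$ in $M[s^{-1}]$. By the remark, it has a nonzero multiple $y$ there which is killed by all the $p_{ki}$. Then $p\iota_iy=0$. If $\pi'$ is the projection away from the first summand, then $\pi'g^{-1}=\pi'g^{-1}p$, so $\pi'g^{-1}\iota_iy=0$. By exactness, $g^{-1}\iota_iy=\iota_1y'$ for some $y'$. That is, $\iota_iy=zy'$. Component $j$ of this equation gives $y'=0$, and then component $i$ gives $y=0$. This contradiction proves the claim.

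\emph{Step 2.} Suppose $x\neq0$. By Zorn's lemma, there is a maximal monoid $\Sigma$ of scalars none of which kills $x$. Pass to $M[\Sigma^{-1}]$. There $x\neq0$, and by maximality $x$ is killed by a power of every scalar outside $\Sigma$. By Step 1, each column of an isomorphism has at most one entry in $\Sigma$.

Given finitely many isomorphisms, choose a nonzero multiple $y$ of $x$ which is killed by all their entries outside $\Sigma$. Let $g$ be one of them. Since $g\iota_b$ is a split monomorphism, $g\iota_by\neq0$. So column $b$ has exactly one entry $g_{ab}$ in $\Sigma$, and by exactness
$$g\iota_by=\iota_ag_{ab}y.$$
Define $F(g)(b)=a$. This does not depend on $y$. If $F(h)(a)=c$, choose $y$ for $g$, $h$ and $hg$ at once. Then $hg\iota_by=\iota_ch_{ca}g_{ab}y\neq0$, so $F(hg)(b)=c$. Hence $F$ is a functor. It preserves sums and permutations, because $1\in\Sigma$ and $0\notin\Sigma$. So $F$ is an $\Fone$-point, a contradiction.
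\end{proof}

\subsection{The linearity theorem}
\noindent Let $N(X)$ be the kernel of $\Aut_{h\cD}(X)\to\Aut_{h\cA}(X)$.

\begin{theorem}\label{Linear}
Suppose $\cG$ has no $\Fone$-point. Then:
\begin{enumerate}
\item a morphism of $h\cD$ which is zero in $h\cA$ is zero;
\item $\oplus$ gives isomorphisms $N(Y)\times N(Z)\cong N(Y\oplus Z)$, and each $N(X)$ is abelian;
\item the kernel of $\Gamma\to\GL(h\cA)$ is abelian modulo the center of $\Gamma$. In particular, it is nilpotent of class at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
If $s$ is linearizing, then $h\cD[s^{-1}]$ is additive by Lemma \ref{Additive}, so $h\cD\to h\cD[s^{-1}]$ factors through $h\cA$. Therefore a morphism $X\to Y$ which vanishes in $h\cA$ is killed by a power of $s$. By Lemma \ref{Kernel}, $M(n)=h\cD(X,n\otimes Y)$ is a test functor. Proposition \ref{LocalGlobal} now gives (1).

Let $\phi\in N(Y\oplus Z)$. By (1), the off-diagonal blocks of $\phi$ and $\phi^{-1}$ vanish in $h\cD$. By Lemma \ref{Kernel}(1), $\phi\iota_Y=\iota_Y\phi_Y$ and $\phi\iota_Z=\iota_Z\phi_Z$, and likewise for $\phi^{-1}$. So $\phi_Y\in N(Y)$ and $\phi_Z\in N(Z)$. Both diagonal blocks of $\phi\circ(\phi_Y\oplus\phi_Z)^{-1}$ are identities, so this map is the identity by Lemma \ref{Kernel}(2). This proves the first half of (2).

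Conjugation now makes $M(n)=N(n\otimes X)\cong N(X)^n$ a symmetric monoidal functor from $\cG_0$ to groups under cartesian product. The trivial group is a zero object, so $M$ extends to $\cD_0$, where it is a test functor. If $s$ is linearizing, then $M[s^{-1}]$ is a product-preserving functor from an additive category to groups. It therefore takes values in abelian groups. So every commutator in $N(X)$ is killed by a power of $s$, and is trivial by Proposition \ref{LocalGlobal}. This completes (2).

Finally, two elements of the kernel in (3) have images in a common $N(X_I)$. Their commutator is the identity in $h\cD$, so it is central by Lemma \ref{Stiefel}.
\end{proof}

\begin{corollary}\label{Fiber}
For cyclic $\cG$, the following are equivalent:
\begin{enumerate}
\item there is a semiring functor from $\cG$ to vector spaces over some field;
\item the cyclic permutation of $1\oplus1\oplus1$ is nontrivial in $\Gamma$;
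\item $\Gamma$ is nonabelian.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) because a 3-cycle is a commutator. Now $h\cA$ is the category of matrices over the commutative ring $h\cA(1,1)$. If this ring is nonzero, any residue field gives (1). If it is zero, there is no $\Fone$-point, since one would give a functor to matrices over $\mathbb{Z}$. Then every morphism of $h\cD$ is zero by Theorem \ref{Linear}, and $\Gamma$ is abelian by Lemma \ref{Stiefel}.
\end{proof}

\noindent The negation of (2) is Voevodsky's cyclic permutation condition \cite{Voe}. So for cyclic semiring groupoids, linear representations are the only obstruction to that condition.

\begin{example}
Theorem \ref{Linear} needs its hypothesis. Fix a group $K$. Let $\cG$ have finite sets as objects, with $\Aut(S)=K^{\binom S2}\rtimes\Sigma_S$, so that an automorphism labels each two-element subset by an element of $K$. In a disjoint union, label mixed pairs trivially. In a product, a pair which differs in just one coordinate inherits its label from that coordinate, and other pairs are labeled trivially. This is a commutative semiring groupoid, and forgetting labels is an $\Fone$-point. Finitely generated matrix groups over commutative rings are residually finite. So if $K$ is infinite, finitely generated and simple, it lies in the kernel of $\Gamma\to\GL(h\cA)$.
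\end{example}

\section{Classical groups}\label{S3}
\noindent In the presence of a Hadamard gate, a single localization of $\cD$ is the whole additive envelope (\S\ref{S3.1}). We use this to show that frames are stably the same as isometries (\S\ref{S3.2}).

\subsection{Hadamard gates}\label{S3.1}
\begin{definition}\label{Had}
Let $\tau$ be the symmetry of $2=1\oplus1$. A \emph{Hadamard gate} consists of automorphisms $\epsilon$ of $1$ and $H$ of $4=2\otimes2$ in $h\cG$ such that, with $\zeta=1\oplus\epsilon$,
$$H(\tau\otimes1)=(\zeta\otimes1)H,\qquad H(1\otimes\tau)=(1\otimes\zeta)H.$$
\end{definition}

\noindent If $\tau$ is itself conjugate to some $1\oplus\epsilon$, the tensor square of a conjugating map is a Hadamard gate. We use $4$ in place of $2$ to avoid needing $\sqrt2$.

\begin{example}\label{ExU}
Let $R$ be a commutative ring with involution containing $\frac12$. The unitary groups $U_n(R)$ form a commutative semiring groupoid, with Hadamard gate $\epsilon=-1$ and $H=\frac12\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes2}$. The trivial involution gives the orthogonal groups. The ring $B\times B$, with the involution exchanging its factors, gives $\GL_n(B)$.
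\end{example}

\noindent \emph{From here through \S\ref{S4.3}, we assume that $\cG$ has a Hadamard gate.} Order the summands of $4$ as $11,12,21,22$. The frame $z=H^{-1}\iota_{11}$ is fixed by $\tau\otimes1$ and $1\otimes\tau$, so its four entries are a single scalar $\alpha$ of $h\cD$. Let $s=\alpha^\dagger\alpha$.

\begin{proposition}\label{Telescope}
In $h\cA$ we have $4s=1$ and $\epsilon=-1$. Moreover,
$$\Map_\cA(X,Y)\simeq\colim\big(\Map_\cD(X,Y)\xrightarrow{s}\Map_\cD(X,Y)\xrightarrow{s}\cdots\big).$$
\end{proposition}

\begin{proof}
By Lemma \ref{Additive} applied to $z$ and $z^\dagger$, the category $h\cD[s^{-1}]$ is semiadditive. There $1=z^\dagger z=4s$. The frame $z'=H^{-1}\iota_{21}$ has entries of the form $(\beta,\beta,\epsilon\beta,\epsilon\beta)$. From $1=z'^\dagger z'=4\beta^\dagger\beta$ and $0=z^\dagger z'=2\alpha^\dagger\beta(1+\epsilon)$, we get $1+\epsilon=0$. So $h\cD[s^{-1}]$ is additive.

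Next we show that each component $K$ of $\Map_\cD(X,Y)$ is a simple space, following Eckmann \cite{Eck}. Define
$$\mu(p,q)=(z^\dagger\otimes1_Y)(p\oplus p\oplus q\oplus q)(z\otimes1_X).$$
There are homotopies $\mu(p,p)\simeq p$ and $\mu(p,q)\simeq\mu(q,p)$, natural in $p$ and $q$, because $z^\dagger z=1$ and $(\tau\otimes1)z=z$. In particular, $\mu$ restricts to $K\times K\to K$. By the first homotopy, the images of the two factors in $\pi_nK$ are invariant under $\pi_1K$ and together generate $\pi_nK$. By the second, they are equal. So each is all of $\pi_nK$. The first factor of $\pi_1(K\times K)$ acts trivially on the second factor of $\pi_n(K\times K)$. Hence $\pi_1K$ acts trivially on $\pi_nK$ for all $n\geq1$.

Write $s_X=s\otimes1_X$, and let $\cD'$ be the localization of $\cD$ at these maps. The maps $s_X\oplus1_Y$ and $1_X\oplus s_Y$ commute and have composite $s_{X\oplus Y}$, so they too are inverted. Thus the localization is symmetric monoidal for $\oplus$ (HA 4.1.7.4). Let $F_X$ be the telescope of $\Map_\cD(X,-)$ under precomposition with $s_X$. On each stage of $F_X(Y)$, composition with $s_Y$ is homotopic to the transition map. As the components are simple, it induces an isomorphism on all homotopy groups of the telescope, and a bijection on components. So $F_X$ factors through $\cD'$. Since $\Map_\cD(X,-)\to F_X$ is a colimit of local equivalences, $F_X\simeq\Map_{\cD'}(X,-)$.

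In particular $h\cD'=h\cD[s^{-1}]$, so $\cD'$ is additive. Any symmetric monoidal functor from $\cD$ to an additive $\infty$-category sends $s_X$ to an inverse of $4$, because $z^\dagger z=1$. It therefore factors uniquely through $\cD'$, and $\cD'\simeq\cA$.
\end{proof}

\subsection{Frames and isometries}\label{S3.2}
\begin{theorem}\label{Frames}
For all $X$ and $Y$, the following map is a bijection:
$$\pi_0V(X,Y)\to\colim_I\{\text{isometries }X\to Y\oplus X_I\text{ in }h\cA\}.$$
\end{theorem}

\begin{proof}
An $\Fone$-point would send $\zeta\otimes1$ to the identity but not its conjugate $\tau\otimes1$. So there is none, and Theorem \ref{Linear} applies. Conjugation by $\zeta\otimes1$ is trivial on $N(4\otimes X)\cong N(X)^4$, since scalars are central. The same is then true of $\tau\otimes1$, which permutes the factors. Therefore
\begin{equation}\label{Ntrivial}
N(X)=1.
\end{equation}

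\emph{Injectivity.} Let $x=g\iota_X$ and $x'=g'\iota_X$ be frames which agree in $h\cA$, and let $E$ be the complement of $x$. Then $\pi_Eg^{-1}x'$ vanishes in $h\cA$, hence in $h\cD$. By Lemma \ref{Kernel}(1), $x'=x\phi$ in $h\cD$, where $\phi=x^\dagger x'$. Symmetrically $x=x'\phi'$, so $\phi$ is invertible. It lies in $N(X)$, so $\phi=1$. But $\phi$ is the corner of $g^{-1}g'$. By Lemma \ref{Kernel}(2), $g^{-1}g'$ is stably of the form $1_X\oplus h$. So $x=x'$ in $\pi_0V(X,Y)$.

\emph{Surjectivity.} Call a morphism of $h\cA$ \emph{attained} if it comes from $h\cD$. By Proposition \ref{Telescope}, every morphism is attained after division by a power of $4$. Attained morphisms are closed under negation, using $\epsilon$, and under $(p,q)\mapsto\frac12(p+q)$, using $\mu$.

Suppose $p$ is the corner of $f:X\oplus E\to Y\oplus R$, and write $x=f\iota_X=(p,c)$ in $h\cA$. Thus $p^\dagger p+c^\dagger c=1$. Consider the following isomorphism of $h\cG$, as in \cite{BCCKS}:
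$$f'=f\,(1_X\oplus\epsilon1_E)\,f^{-1}\,(\epsilon1_Y\oplus1_R)\,f.$$
In $h\cA$, its first three factors compose to $2xx^\dagger-1$. Applying this to $(-p,c)$ gives
\begin{equation}\label{Amplify}
f'\iota_X=\big(p(3-4p^\dagger p),\ c(1-4p^\dagger p)\big).
\end{equation}

Now let $u:X\to Y$ be an isometry (we absorb $X_I$ into $Y$). Let $S$ be the set of $t\in\mathbb{Z}[\frac12]$ for which $tu$ is attained. Then $S$ contains $0$ and some $2^{-k}$. It is closed under negation and averaging, and hence under multiplication by dyadic numbers in $[-1,1]$. By \eqref{Amplify}, it is closed under $t\mapsto3t-4t^3$. If $t=2^{-k}\in S$ with $k\geq2$, then $|12t^2-1|\leq1$, and so
$$2t=\tfrac34(3t-4t^3)+\tfrac14(12t^2-1)t\in S.$$
It follows that $\frac12\in S$. Taking $p=\frac12u$ in \eqref{Amplify} gives $f'\iota_X=(u,0)$. So $u$ is stably a frame.
\end{proof}

\begin{corollary}\label{Classical}
The kernel of $\Gamma\to U(h\cA)$ is the center of $\Gamma$. The image contains the commutator subgroup.
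\end{corollary}

\begin{proof}
The first claim follows from \eqref{Ntrivial} and Lemma \ref{Stiefel}. Let $u$ be a unitary automorphism of $X$. By Theorem \ref{Frames}, some isomorphism $f_u:X\oplus E\to X\oplus R$ of $h\cG$ has first column $(u,0)$. Since $f_u$ is unitary, it has the form $u\oplus u'$ in $h\cA$. Given also $v$, choose $f_v:X\oplus E'\to X\oplus R'$ in the same way, and extend both maps by identities. Then $f_u^{-1}f_v^{-1}f_uf_v$ is an automorphism of $X\oplus E\oplus E'$ in $h\cG$ with image $u^{-1}v^{-1}uv\oplus1$.
\end{proof}

\section{Descent}\label{S4}
\noindent Theorem \ref{Frames} concerns only components, but it holds for every $\cG$ with a Hadamard gate. We can therefore apply it to families. In \S\ref{S4.1}, we show that the additive envelope is compatible with families over a sphere. Descent follows in \S\ref{S4.2}.

\subsection{Homotopy groups of the additive envelope}\label{S4.1}
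\noindent Let $T=S^i$ with $i\geq1$, and let $\cG_T\subseteq\mathrm{Fun}(T,\cG)$ be the full subgroupoid on the constant functors. It is a commutative semiring $\infty$-groupoid with a Hadamard gate. We write $\cD_T$, $\cA_T$ and $V_T$ for the constructions of \S\ref{S1} applied to $\cG_T$. The automorphism group of $X$ in $h\cG_T$ is $\pi_i\Aut(X)\rtimes\pi_0\Aut(X)$. So by Lemma \ref{Stiefel},
\begin{equation}\label{Families}
\pi_i(V(X,Y),x)\text{ is the fiber of }\pi_0V_T(X,Y)\to\pi_0V(X,Y)\text{ over }x.
\end{equation}
Let $M_i(X,Y)$ be the kernel of evaluation at the base point, $h\cA_T(X,Y)\to h\cA(X,Y)$.

\begin{lemma}\label{Exact}
The map $\pi_0V(X,Z)\to\pi_0V(X,Y\oplus Z)$ is injective, and its image consists of the frames whose $Y$-component vanishes. At any $c\in V(X,Z)$, taking $Y$-components gives an exact sequence
$$0\to\pi_i(V(X,Z),c)\to\pi_i(V(X,Y\oplus Z),c)\to M_i(X,Y)\to0.$$
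\end{lemma}

\begin{proof}
Vanishing in $h\cD$ and in $h\cA$ are equivalent by Theorem \ref{Linear}. The first sentence then follows from Theorem \ref{Frames} and Lemma \ref{Kernel}(1). Applying it to $\cG_T$ and using \eqref{Families} gives exactness at the first two terms. It remains to show that the last map is a surjective homomorphism.

Let $\delta=1+m$ and $\delta'=1+m'$ be the images in $h\cA_T$ of two elements of $\pi_i\Aut(W)$. Conjugating $\delta\oplus1\oplus1\oplus1$ by $H^{-1}$ gives $1+zz^\dagger\otimes m$. This commutes with $\delta'\oplus1\oplus1\oplus1$, because $\pi_i\Aut(4\otimes W)$ is abelian. Every entry of $zz^\dagger$ is $\frac14$. Comparing the two products in the second row and first column gives $\frac14mm'=0$. So $\delta\mapsto\delta-1$ is additive. By Lemma \ref{Stiefel}, elements of the middle group have the form $\delta c$. Their $Y$-components are $\pi_Y(\delta-1)c$, so we have a homomorphism.

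Let $m\in M_i(X,Y)$. By Proposition \ref{Telescope} for $\cG_T$, some $4^{-k}m$ is the $Y$-component of a frame $x:X\to Y\oplus R$ of $\cG_T$. Identifying $R$ with some $X_I$, regard $x$ as a point of $V_T(X,Y\oplus Z)$. Its value at the base point has vanishing $Y$-component, so it comes from $V(X,Z)$. By Lemma \ref{Stiefel}, a constant automorphism of $Z\oplus\infty$ moves this value to $c$, and it does not change the $Y$-component. Thus $4^{-k}m$ is in the image of our homomorphism, and so is $m$.
\end{proof}

\begin{proposition}\label{Homotopy}
The natural functor $\cA_T\to\mathrm{Fun}(T,\cA)$ is fully faithful on homotopy categories. Equivalently, $M_i(X,Y)\cong\pi_i\Map_\cA(X,Y)$.
\end{proposition}

\begin{proof}
Let $K$ be the component of zero in $\Map_\cD(X,Y)$. By \eqref{MapD}, $K$ is the classifying space of the $\infty$-category $\cE$ of pairs $(R,x)$, where $R\in\cF$ and $x:X\to Y\oplus R$ is a frame whose $Y$-component vanishes. Define a functor $\Phi$ on $\cE$ by
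$$\Phi(R,x)=\text{the fiber over }x\text{ of }V(X,R)\to V(X,Y\oplus R).$$
By Lemma \ref{Exact}, this fiber is nonempty, and $\pi_{j-1}\Phi(R,x)\cong M_j(X,Y)$ at every base point, for every $j\geq1$. Morphisms of $\cE$ preserve $Y$-components, so $\Phi$ sends them to equivalences. Therefore $\colim\Phi\to K$ has fibers $\Phi(R,x)$.

We claim that this map is nullhomotopic. Its source is
$$\colim_{R,\,I}\ \Map_\cF(X,Y\oplus R)\times_{\Map_\cF(X,Y\oplus R\oplus X_I)}\Map_\cF(X,R\oplus X_I).$$
Naturally in $R$ and $I$, the map from the first factor to $\Map_\cD(X,Y)$ factors through $\Map_\cF(X,Y\oplus R\oplus X_I)$. So on the fiber product it can be computed from the second factor. There it factors through $\Map_\cD(X,0)$, which is contractible. This proves the claim. It follows that the boundary map
$$\partial:\pi_iK\to\pi_{i-1}\Phi\cong M_i(X,Y)$$
is injective.

Now \eqref{MapD} gives a map $\theta:\pi_iV(X,Y\oplus X)\to\pi_iK$, based at the inclusion of $X$. By naturality of boundary maps, $\partial\theta$ is the surjection of Lemma \ref{Exact}. Hence $\partial$ is bijective. Its inverse sends the $Y$-component in $h\cA_T$ of a family of frames to the corresponding family $T\to K$ of morphisms of $\cD$.

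The functors from $h\cD_T$ to $h\cA_T$ and to $h\mathrm{Fun}(T,\cD)$ both commute with multiplication by $s$. So $s$ acts on $\pi_iK\cong M_i(X,Y)$ as $\frac14$, which is bijective. By Proposition \ref{Telescope}, $\pi_iK\to\pi_i\Map_\cA(X,Y)$ is an isomorphism. Its composite with $\partial^{-1}$ is the natural map.
\end{proof}

\subsection{The descent theorem}\label{S4.2}
\noindent Passage to opposites is an action of $C_2$ on $\infty$-categories, which is canonically trivial on $\infty$-groupoids. It induces an action on commutative semiring $\infty$-categories which preserves the additive ones. So the adjoints $-\otimes\Burn$ and $(-)^\iso$ are equivariant. Thus $\cA$ has a coherent duality, and $\cG\to\cA^\iso$ is equivariant for the trivial action on $\cG$. On $h\cA^\iso$, the action is $g\mapsto(g^\dagger)^{-1}$.

\begin{definition}
The \emph{unitary groupoid} $\cU$ is the full subgroupoid of $(\cA^\iso)^{hC_2}$ on the objects of $\cG$. It receives a semiring functor from $\cG$, and we form $\cU_\infty$ using the same family $(X_\omega)$.
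\end{definition}

\begin{theorem}\label{Descent}
If $\cG$ has a Hadamard gate, then $\cG\to\cU$ induces an equivalence on all Stiefel spaces, and
$$\cG_\infty\simeq\cU_\infty\times_{\cU\otimes\Sph}(\cG\otimes\Sph).$$
\end{theorem}

\begin{proof}
Let $T$ be a point or a sphere $S^i$ with $i\geq1$. The components of $\Map(T,\Map_{\cA^\iso}(X,Y))$ are components of an infinite loop space on which $2$ is invertible. They are therefore simple, and $C_2$ has no higher cohomology with coefficients in their homotopy groups. By obstruction theory, the components of the homotopy fixed point space are exactly the fixed components.

By Proposition \ref{Homotopy}, homotopy classes of $T$-families of morphisms of $\cA$ are morphisms of $h\cA_T$. The duality of $\cA$ corresponds to $\dagger$, since both are additive and invert the morphisms of $h\cG_T$. We conclude that $h\cU_T$ is the groupoid of unitary maps in $h\cA_T$.

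Write $V'$ for the Stiefel spaces of $\cU$, and consider
$$\pi_0V_T(X,Y)\to\pi_0V'_T(X,Y)\to\colim_I\{\text{isometries }X\to Y\oplus X_I\text{ in }h\cA_T\}.$$
The composite is bijective by Theorem \ref{Frames} for $\cG_T$. The second map is injective, because a unitary $X\oplus E\to X\oplus E'$ with first column $(1,0)$ has the form $1\oplus h$ with $h$ unitary. So the first map is bijective. By \eqref{Families} for $\cG$ and for $\cU$, the map $V(X,Y)\to V'(X,Y)$ is an equivalence.

Regard $\cG_\infty\to\cU_\infty$ as a map of spaces with an action of the commutative monoid $(\cG,\oplus)$. The fibers of the action of $X$ are Stiefel spaces. So we have just shown that
$$\xymatrix{\cG_\infty\ar[r]^{X\oplus-}\ar[d]&\cG_\infty\ar[d]\\ \cU_\infty\ar[r]^{X\oplus-}&\cU_\infty}$$
is a pullback for every $X$. By descent for colimits of spaces (HTT 6.1.3.9), $\cG_\infty\to\cU_\infty$ is pulled back from the map of homotopy orbits $(\cG_\infty)_{h\cG}\to(\cU_\infty)_{h\cG}$.

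For any $\cG$-space $W$, the fiber of $W_{h\cG}\to\ast_{h\cG}$ is the base change of $W$ to the group completion $\cG\otimes\Sph$. For $W=\cG_\infty$ this is $\cG\otimes\Sph$, since the transition maps become equivalences. For $W=\cU_\infty$ it is $\cU\otimes\Sph$, since in addition $\pi_0\cG\to\pi_0\cU$ is surjective. So $\cG\otimes\Sph\to\cU\otimes\Sph$ is also pulled back from the map of homotopy orbits. The theorem follows by cancellation of pullback squares.
\end{proof}

\begin{example}
For the topological groups $O(n)$, the group $\Gamma$ is abelian, so $\cA=0$ by Corollary \ref{Fiber}. The theorem says that $\mathbb{Z}\times BO$ is already the K-theory space. For the same groups made discrete, Corollary \ref{Tensor} below gives $\cU\simeq\cG$. The theorem glues an arbitrary $\cG$ with a Hadamard gate from these two kinds of behavior.
\end{example}

\begin{warning}\label{Unstable}
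We cannot omit the stabilization. In Example \ref{ExU}, replace $U_2(R)$ by $U_2(R)\times K$ for any group $K$, discarding the second factor whenever a sum or product leaves the object $2$. This is again a commutative semiring groupoid with a Hadamard gate, and $K$ acts trivially in both $\cA$ and $\cG\otimes\Sph$.
\end{warning}

\subsection{Tensor products}\label{S4.3}
\noindent Lemma \ref{Exact} and Proposition \ref{Homotopy} express the higher homotopy groups of $\cG\otimes\Burn$ in terms of $\cG$. With Lemma \ref{Stiefel}, they give, for $i\geq1$,
\begin{equation}\label{Formula}
\pi_i\Map_\cA(X,Y)\cong\frac{\pi_i\Aut(X\oplus Y\oplus\infty)}{\pi_i\Aut(X\oplus\infty)+\pi_i\Aut(Y\oplus\infty)}.
\end{equation}
Write $\Free_B$ for the $\infty$-category of finitely generated free $B$-modules.

\begin{corollary}\label{Tensor}
\begin{enumerate}
\item If $\cG$ is a 1-groupoid with a Hadamard gate, then $\cG\otimes\Burn$ is a 1-category.
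\item If $\cG$ consists of the groups $U_n(R)$ of Example \ref{ExU}, then $\cG\otimes\Burn\simeq\Free_{R'}$, where $R'\subseteq R$ is generated by the entries of unitary matrices.
\item If $B$ is a connective $\mathbb{E}_\infty$-ring with $\frac12\in\pi_0B$, then $\Free_B^\iso\otimes\Burn\simeq\Free_{B\times B}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from \eqref{Formula}. For (2), we must show that $h\cA(1,1)\to R$ is injective; its image is $R'$. By Proposition \ref{Telescope}, it suffices to show that if $f\in U_n(R)$ has $f_{11}=0$ in $R$, then $f_{11}=0$ in $h\cD$. Let $r$ be the conjugate of the transposition $(1,n+1)$ by $f\oplus1$. It is the reflection exchanging $fe_1$ with $e_{n+1}$. Both vectors are orthogonal to $e_1$, so $r\oplus1$ commutes with the transposition $(1,n+2)$. In $h\cD$, therefore,
$$f_{11}=\pi_1(r\oplus1)\iota_{n+1}=\pi_{n+2}(r\oplus1)\iota_{n+1}=0.$$
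For (3), sending an automorphism to itself and its inverse transpose induces a functor $\cA\to\Free_{B\times B}$. It is an equivalence on homotopy categories by (2), since the entries of elementary matrices generate $\pi_0B\times\pi_0B$. For $i\geq1$, the quotient \eqref{Formula} is $\pi_i\Map_B(X,Y)\oplus\pi_i\Map_B(Y,X)$. Our functor is the identity on the first summand and the negative transpose on the second, so it is an isomorphism on $\pi_i$.
\end{proof}

\subsection{Problems}
\noindent Once noninvertible morphisms are allowed, descent fails completely. The following example is a variant of Haran's residue field at the real prime \cite{Har}.

\begin{example}\label{Invisible}
Let $k$ be a field. Let $\cQ$ have finite-dimensional vector spaces as objects, and let a morphism $W\to W'$ be an injective linear map defined on a subspace of $W$. Direct sums and tensor products make $\cQ$ a nonzero pointed commutative semiring category. Its classifying space is contractible, so $\cQ\otimes\Sph=0$.

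The diagonal $v:k\to k\oplus k$ has a left inverse. Both entries of $v$ are zero, since each projection is defined only on an axis. In a cartesian category this forces $v=0$, and hence $1=0$. So $\cQ\otimes\Fin^\op=0$, and $\cQ\otimes\Fin=0$ because $\cQ\simeq\cQ^\op$. Thus $\cQ$ cannot be recovered from these three tensor products. Nor does vanishing K-theory imply descent from $\Fin$ and $\Fin^\op$, which was also asked in \cite[\S3.3.2]{Ber}.
\end{example}

\begin{question}
Is there a natural family of semiring $\infty$-categories which, together with $\Fin$, $\Fin^\op$ and $\Sph$, detects every nonzero commutative semiring $\infty$-category?
\end{question}

\noindent For groupoids, there remains a gap between our two hypotheses. Theorem \ref{Linear} applies at every prime, but a Hadamard gate forces $2$ to be invertible. Call a linear representation of $\cG_0$ \emph{stochastic} if all its matrices fix the vectors $(1,\ldots,1)$. Every $\Fone$-point gives such a representation, and a Hadamard gate rules them out.

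\begin{question}
Do Corollary \ref{Classical} and Theorem \ref{Descent} hold whenever $\cG_0$ has no stochastic representation over a field?
\end{question}

\end{document}
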